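\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\title[Inverse random source problem]{An elementary proof of stability for the inverse source problem of the stochastic fractional Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 35R11, 35R60, 35B60}
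\keywords{fractional Helmholtz equation, inverse source problem, white noise, Kelvin transform, stability}

\begin{document}
\begin{abstract}
This paper deals with the recovery of the strength of a white noise source for the three-dimensional fractional Helmholtz equation in a known inhomogeneous medium.
Qiu, Xu and Zhao proved that exterior correlations at one frequency determine the strength with logarithmic stability.
We give a short proof of their theorem which needs neither the Caffarelli--Silvestre extension, Carleman estimates, nor Runge approximation.
For strengths bounded in $H^m$, the proof also raises the logarithmic exponent in the $L^\infty$ estimate to $m-3/2$, and this value is optimal in a homogeneous medium.
The analysis rests on the Kelvin transform and one application of the two-constants theorem to the Fourier transform.
\end{abstract}
\maketitle

\section{Introduction}

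Time-harmonic states in fractional quantum mechanics \cite{Laskin} are governed by Helmholtz equations in which the Laplacian is replaced by one of its fractional powers.
A field obeying such an equation in a small open set already carries information on the whole space.
It is therefore possible to image a random source from local measurements at one frequency, and one would like to know how accurately this can be done.

Let $0<\sigma<1$ and $k>0$, and consider the outgoing solution of
\begin{equation}\label{eq:model}
 \bigl((-\Delta)^\sigma-k^{2\sigma}r(x)+q(x)\bigr)u=\sqrt{\mu(x)}\,\dot W(x)\quad\text{in }\R^3,
\end{equation}
where $\dot W$ is real Gaussian white noise and $\mu\geq0$ is the unknown strength.
We fix a bounded open set $B$, a compact set $K\subset B$ with nonempty interior, and a nonempty bounded open set $O\subset\R^3\setminus\overline B$.
No connectedness is assumed, so $O$ may lie in a cavity of $B$.
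The medium is described by known real functions $r,q\in C^\infty(\R^3)$ such that $r\geq r_0>0$ and both $r-1$ and $q$ are supported in $K$.
The frequency is taken outside the exceptional set $\Sigma$ of the direct problem, which is recalled in Section~\ref{dp}.

Given $m>3/2$ and $E>0$, the admissible strengths form the set
\[
 \mathcal A=\{\mu\in H^m(\R^3):\mu\geq0,\ \supp\mu\subset K,\ \norm\mu_{H^m}\leq E\}.
\]
If $u_1,u_2$ are the fields generated by $\mu_1,\mu_2\in\mathcal A$, we measure their correlations and put
\[
 F_j(x,z)=\E[u_j(x)u_j(z)]\quad(x,z\in O),\qquad
 \delta=\norm{F_1-F_2}_{L^2(O\times O)}.
\]
We prove the following estimate.

\begin{theorem}\label{thm:main}
Let $0<\sigma<1$, $m>3/2$ and $k\notin\Sigma$.
There is a constant $C$, depending only on $\sigma,m,k,r,q,K,B,O$, such that all $\mu_1,\mu_2\in\mathcal A$ satisfy
\begin{equation}\label{eq:main}
 \norm{\mu_1-\mu_2}_{L^\infty}\leq CE\left(\log\left(3+\frac E\delta\right)\right)^{-(m-3/2)}.
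\end{equation}
For $\delta=0$ the right-hand side is read as zero.
\end{theorem}

Under the same hypotheses, the main theorem of Qiu, Xu and Zhao \cite[Theorem~1.1]{QXZ} gives \eqref{eq:main} with $m-3/2$ replaced by
\begin{equation}\label{eq:old-exponent}
 \theta=\theta_0\,\frac{m-3/2}{\max\{m-1+\sigma,1\}},\qquad 0<\theta_0<\frac\sigma\kappa,
\end{equation}
where $\kappa>0$ is a constant arising from propagation of smallness.
Proposition~\ref{prop:sharp} shows that necessarily $\kappa\geq1$, so that $\theta<m-3/2$.
Since the logarithm in \eqref{eq:main} exceeds one, Theorem~\ref{thm:main} contains their theorem for every permitted $\theta_0$.
The same proposition shows that $m-3/2$ is the best exponent when $r=1$ and $q=0$.
The H\"older estimate for ordered strengths in \cite[Theorem~1.2]{QXZ} is a separate result, which we do not revisit.

Inverse random source problems for the classical Helmholtz equation were treated in \cite{BCL,LL,MH}.
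For the fractional equation, high-frequency far-field data were used in \cite{LiLi}, and uniqueness at one frequency in a homogeneous medium was proved in \cite{SE}.
The stability proof of \cite{QXZ} passes to the Caffarelli--Silvestre extension \cite{CS} and iterates the Carleman-based estimates of R\"uland and Salo \cite{RS} along chains of shrinking balls.
It then needs a coercive auxiliary multiplier, a regularization for small $\sigma$ and $m$, and a Runge approximation derived from the uniqueness theorem of \cite{GSU}.

There are also approaches to fractional unique continuation that avoid the extension.
M.~Riesz \cite{Riesz} used the Kelvin transform to move the set of vanishing to a neighborhood of infinity and then computed moments; see \cite[Remark~4.2]{GSU}, and \cite{BS} for another qualitative proof.
For functions vanishing near infinity, one can instead exploit the branching of the symbol $|\xi|^{2\sigma}$, as in \cite[Lemma~3.5.4]{Isakov} and \cite[Section~5]{RSheat}.
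Garc\'ia-Ferrero and R\"uland \cite{GFR} made the branch-cut argument quantitative for operators that are fractional in one variable.

In this work we join these two ideas.
After Riesz's inversion, the field has compact support and its fractional Laplacian is small outside a ball.
The branch-cut argument then applies on each complex line through the origin of frequency space.
It bounds the Fourier transform at $\xi$ by a power of the data error times $e^{C|\xi|}$, and a frequency cutoff gives \eqref{eq:main}.
From \cite{QXZ} we keep the use of an effective source and the idea of integrating the data against a function of one receiver.
We let that function depend on the point at which $\mu$ is evaluated, which removes the need for Runge approximation.
No result of \cite{QXZ} and no unique continuation theorem is assumed.

Section~\ref{dp} derives the few facts on the direct problem that are needed.
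Section~\ref{ip} contains the proof of Theorem~\ref{thm:main}, followed by the discussion of exponents.
Two classical tools are recorded, with proofs, in the appendix.

\section{Direct problem}\label{dp}

We write $\Lambda=(-\Delta)^\sigma$, $D_\rho=\{x\in\R^3:|x|<\rho\}$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.
Pairings $\langle\cdot,\cdot\rangle$ are bilinear.
On Schwartz functions, the multiplier $|\xi|^{2\sigma}$ is given by
\[
 \Lambda\phi(x)=\frac{c_\sigma}2\int_{\R^3}\frac{2\phi(x)-\phi(x+y)-\phi(x-y)}{|y|^{3+2\sigma}}\,dy,\qquad c_\sigma>0;
\]
see \cite[Section~3]{DNPV}.
In particular, $\Lambda\phi=O(|x|^{-3-2\sigma})$ at infinity, and
\begin{equation}\label{eq:basic}
 \norm{\Lambda\phi}_{L^\infty}\leq C\norm\phi_{C^2},\qquad
 \Lambda\phi(x)=-c_\sigma\int_{\R^3}\frac{\phi(y)\,dy}{|x-y|^{3+2\sigma}}\quad(x\notin\supp\phi).
\end{equation}
For $w\in L^1+L^\infty$, the distribution $\Lambda w$ is defined by $\langle\Lambda w,\phi\rangle=\int w\Lambda\phi$.

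The free outgoing resolvent is $\cR_0J=G*J$, where $\widehat G=(|\xi|^{2\sigma}-k^{2\sigma}-i0)^{-1}$.

\begin{lemma}\label{lem:free}
The kernel $G$ is smooth in $\R^3\setminus\{0\}$, and $\cR_0:H^t_{\rm comp}\to H^{t+2\sigma}_{\rm loc}$ is continuous for every $t\in\R$.
If $J\in H^m$ is supported in a fixed compact set and $w=\cR_0J$, then
\begin{equation}\label{eq:free}
 \norm w_{L^\infty(\R^3)}\leq C\norm J_{H^m},\qquad \Lambda w=k^{2\sigma}w+J.
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth partition of unity $1=\psi_0+\psi_1+\psi_2$ in frequency space, with $\psi_0$ supported in $\{|\xi|<k\}$, $\psi_1\in C_c^\infty(\R^3\setminus\{0\})$, and $\psi_2$ supported in $\{|\xi|>k\}$.
Define $G_j$ by $\widehat{G_j}=\psi_j\widehat G$.
The function $\widehat{G_0}$ is bounded with compact support.
Next,
\[
 \widehat{G_1}=\psi_1\,\frac{|\xi|^2-k^2}{|\xi|^{2\sigma}-k^{2\sigma}}\,(|\xi|^2-k^2-i0)^{-1},
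\]
and the quotient is smooth and positive for $\xi\ne0$.
Thus $G_1$ is the convolution of a Schwartz function with $e^{ik|x|}/(4\pi|x|)$.
It follows that $G_0+G_1$ is smooth and bounded.
Finally, $|\partial^\alpha\widehat{G_2}|\leq C_\alpha(1+|\xi|)^{-2\sigma-|\alpha|}$.
Hence $G_2$ is smooth away from zero, and convolution with $G_2$ maps $H^t$ to $H^{t+2\sigma}$.
Together with $H^m\subset L^\infty$, this gives all the bounds.
The equation in \eqref{eq:free} follows from $\widehat w=\widehat G\widehat J$ and Parseval's formula, which applies because $\widehat w$ is a bounded function near the only point where the symbol is not smooth.
\end{proof}

Put $V=q+k^{2\sigma}(1-r)$, a smooth function supported in $K$.
As in \cite{QXZ}, the outgoing field generated by a compactly supported source $f$ is the solution of the Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
 w=\cR_0(f-Vw),
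\end{equation}
which is the integral form of the equation together with the Sommerfeld radiation condition.
The set $\Sigma$ consists of the frequencies at which the Lippmann--Schwinger operator is not invertible.
All we use is that, for $k\notin\Sigma$, equation \eqref{eq:LS} with $f=0$ has no nonzero smooth solution.

\begin{lemma}\label{lem:green}
Let $k\notin\Sigma$.
For every distribution $f$ supported in $K$, equation \eqref{eq:LS} has a unique solution $w=\cR f$.
The effective source $J=f-Vw$ is supported in $K$, and $\norm J_{H^t}\leq C_t\norm f_{H^t}$ for all $t\in\R$.
Moreover,
\begin{equation}\label{eq:green}
 (\cR f)(x)=\langle f,\cG(x,\cdot)\rangle,\qquad x\in O,
\end{equation}
where $x\mapsto\cG(x,\cdot)$ is independent of $f$ and continuous from $\overline O$ into every $H^t(\R^3)$.
\end{lemma}

\begin{proof}
A distribution satisfying $w=-\cR_0(Vw)$ is smooth, by repeated use of Lemma~\ref{lem:free}, and so it vanishes.
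This gives uniqueness.
Choose $\chi\in C_c^\infty(B)$ equal to one near $K$, and set $A=I+V\cR_0\chi$.
If $AJ=f$ with $\supp f\subset K$, then $\supp J\subset K$, and $w=\cR_0J$ solves \eqref{eq:LS} with $J=f-Vw$.
Taking $f=0$ shows that $A$ is injective on each $H^t$.
Since $A-I$ is compact there by Lemma~\ref{lem:free}, $A$ is invertible.
This proves existence and the bound for $J=A^{-1}f$.

For $x\in O$ we have $w(x)=\langle A^{-1}f,\chi\,G(x-\cdot)\rangle$.
As $\overline O$ does not meet $\supp\chi$, the map $x\mapsto\chi\,G(x-\cdot)$ is continuous from $\overline O$ into every $H^t$.
Applying to it the transpose of $A^{-1}:H^{-t}\to H^{-t}$ defines $\cG(x,\cdot)$.
\end{proof}

For $\mu\in\mathcal A$, the source $f=\sqrt\mu\,\dot W$ is supported in $K$ and satisfies $\E[\langle f,\phi\rangle\langle f,\psi\rangle]=\int\mu\phi\psi$.
In particular $\E|\widehat f(\xi)|^2=\norm\mu_{L^1}$, so $f\in H^{-2}$ almost surely.
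The solution of \eqref{eq:model} is $u=\cR f$, and \eqref{eq:green} yields
\begin{equation}\label{eq:covariance}
 (F_1-F_2)(x,z)=\int_K(\mu_1-\mu_2)(y)\,\cG(x,y)\,\cG(z,y)\,dy,\qquad x,z\in O.
\end{equation}

\section{Inverse random source problem}\label{ip}

We begin with functions of compact support whose fractional Laplacian is small outside a ball.
The point of the next lemma is that $|\xi|^{2\sigma}$ acquires the factor $e^{2\pi i\sigma}\ne1$ when $\xi$ is rotated to $-\xi$ through complex values, whereas an entire function acquires none.

\begin{lemma}\label{lem:branch}
Let $\nu\in L^1(\R^3)$ be supported in $\overline{D_1}$, and let $h=\Lambda\nu$.
Suppose that $\norm\nu_{L^1}\leq1$ and $\int_{|x|>1}|h|\,dx\leq\eps$, where $0<\eps\leq1$.
Then
\[
 |\widehat h(\xi)|\leq C\eps^ae^{C|\xi|},\qquad\xi\in\R^3,
\]
where $a\in(0,1)$ is an absolute constant and $C$ depends only on $\sigma$.
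\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(D_2)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline{D_1}$, and put $g=\chi h$.
Both $\widehat\nu$ and $\widehat g$ are entire.
For $\zeta\in\C^3$ we have $|\widehat\nu(\zeta)|\leq e^{|\zeta|}$ and, by \eqref{eq:basic},
\[
 |\widehat g(\zeta)|=\left|\int\nu\,\Lambda\bigl(\chi e^{-i\zeta\cdot x}\bigr)\,dx\right|\leq Ce^{3|\zeta|}.
\]
On $\R^3$ we have $\widehat h=|\xi|^{2\sigma}\widehat\nu$ and $|\widehat h-\widehat g|\leq\norm{(1-\chi)h}_{L^1}\leq\eps$.

For fixed $\xi\in\R^3$, consider the entire function
\[
 \Phi(s)=e^{2\sigma s}|\xi|^{2\sigma}\,\widehat\nu(e^s\xi)-\widehat g(e^s\xi),\qquad s\in\C.
\]
If $s$ is real, then $\Phi(s)=(\widehat h-\widehat g)(e^s\xi)$, and hence $|\Phi(s)|\leq\eps$.
If $|s|\leq4$, then $|\Phi(s)|\leq Ce^{C|\xi|}$.
The two-constants theorem, Lemma~\ref{lem:two}, gives $|\Phi(i\pi)|\leq C\eps^ae^{C|\xi|}$.
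On the other hand,
\[
 \Phi(i\pi)=(e^{2\pi i\sigma}-1)\,\widehat h(-\xi)+(\widehat h-\widehat g)(-\xi).
\]
The last term has modulus at most $\eps$, and $|e^{2\pi i\sigma}-1|=2\sin(\pi\sigma)>0$.
\end{proof}

The inversion $x^*=x/|x|^2$ reduces measurements in an arbitrary open set to this situation.

\begin{proposition}\label{prop:source}
Let $m>3/2$.
Let $K$ be any compact set and $O$ any nonempty bounded open set with $\overline O\cap K=\emptyset$.
Suppose that $J\in H^m(\R^3)$ is supported in $K$, that $w=\cR_0J$, and that
\[
 \norm J_{H^m}\leq M,\qquad\norm w_{L^2(O)}\leq\eps,
\]
where $M>0$ and $\eps\geq0$.
Then, with $C$ depending only on $\sigma,m,k,K,O$,
\begin{equation}\label{eq:source}
 \norm J_{L^\infty}+\norm w_{L^\infty(K)}\leq CM\left(\log\left(3+\frac M\eps\right)\right)^{-(m-3/2)}.
\end{equation}
In particular, $J=0$ if $\eps=0$.
\end{proposition}

\begin{proof}
A translation and a dilation, which only change $k$ and the constants, allow us to assume $\overline{D_3}\subset O$.
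Then $K\subset\{|y|>3\}$.
We normalize $M=1$.
By \eqref{eq:free} the left-hand side of \eqref{eq:source} is bounded, so it suffices to treat small $\eps>0$; the case $\eps=0$ follows by a limit.

We first cut the field off near the origin.
Since $G$ is smooth away from zero, $\norm w_{H^8(D_3)}\leq C$.
Sobolev embedding and interpolation give
\[
 \norm w_{C^2(D_3)}\leq C\norm w_{H^4(D_3)}\leq C\eps^{1/2}.
\]
Choose $\chi\in C_c^\infty(D_2)$ equal to one on $D_1$, and set $\widetilde w=(1-\chi)w$ and $p=\Lambda\widetilde w$.
By \eqref{eq:free} and \eqref{eq:basic},
\begin{equation}\label{eq:p}
 p=k^{2\sigma}w+J-\Lambda(\chi w),\qquad\norm{\Lambda(\chi w)}_{L^\infty(\R^3)}\leq C\eps^{1/2}.
\end{equation}
Thus $\widetilde w$ and $p$ are bounded, and $|p|\leq C\eps^{1/2}$ in $D_1$.
Both functions are also bounded in $H^m_{\rm loc}(\{|y|>3\})$, by Lemma~\ref{lem:free} and the second formula in \eqref{eq:basic}.

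Next we invert.
Put $\nu(x)=|x|^{2\sigma-3}\widetilde w(x^*)$ and $h=\Lambda\nu$.
The function $\nu$ is supported in $\overline{D_1}$, and $\norm\nu_{L^1}\leq C$.
The Kelvin identity, Lemma~\ref{lem:kelvin}, states that
\[
 h(x)=|x|^{-3-2\sigma}p(x^*),\qquad x\ne0.
\]
Hence $\int_{|x|>1}|h|\,dx\leq C\eps^{1/2}$, and Lemma~\ref{lem:branch}, applied to a fixed multiple of $\nu$, gives
\[
 |\xi|^{2\sigma}|\widehat\nu(\xi)|=|\widehat h(\xi)|\leq C\eps^{a/2}e^{C|\xi|}.
\]
Let $T$ stand for either $\nu$ or $h$.
As $|\xi|^{-2\sigma}$ is locally integrable and $\widehat\nu$ is bounded, we obtain for $R\geq1$
\begin{equation}\label{eq:low}
 \int_{|\zeta|\leq2R}|\widehat T(\zeta)|\,d\zeta\leq C\eps^{a/2}e^{CR},\qquad
 |\widehat T(\zeta)|\leq C(1+|\zeta|)^2\quad(\zeta\in\R^3).
\end{equation}

Finally, we localize and split the frequencies.
Choose $\psi\in C_c^\infty(D_{1/3}\setminus\{0\})$ equal to one on $\{y^*:y\in K\}$.
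The inversion is a diffeomorphism away from zero, so $\norm{\psi T}_{H^m}\leq C$.
If $|\xi|\leq R$ and $|\zeta|>2R$, then $|\widehat\psi(\xi-\zeta)|\leq C|\zeta|^{-m-8}$.
Therefore \eqref{eq:low} implies
\[
 |\widehat{\psi T}(\xi)|\leq\int_{\R^3}|\widehat\psi(\xi-\zeta)|\,|\widehat T(\zeta)|\,d\zeta
 \leq C\bigl(\eps^{a/2}e^{CR}+R^{-m-3}\bigr),\qquad|\xi|\leq R.
\]
By Cauchy--Schwarz, $\int_{|\xi|>R}|\widehat{\psi T}|\,d\xi\leq CR^{3/2-m}$.
Fourier inversion now gives, with a fixed $C_0>0$,
\[
 \norm{\psi T}_{L^\infty}\leq C\bigl(\eps^{a/2}e^{C_0R}+R^{3/2-m}\bigr).
\]
For $T=\nu$ this bounds $w=\widetilde w$ on $K$, and for $T=h$ it bounds $p$ on $K$.
By \eqref{eq:p}, the same bound holds for $J$.
The choice $R=\frac a{4C_0}\log(1/\eps)$, which is at least one for small $\eps$, proves \eqref{eq:source}.
\end{proof}

We can now deduce the stability estimate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
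We claim that the continuous function
\[
 \omega(y)=\int_O|\cG(z,y)|^2\,dz
\]
is positive on $K$.
Suppose that $\omega(y)=0$, and let $f$ be the Dirac mass at $y$.
By \eqref{eq:green}, $w=\cR f$ vanishes in $O$.
Write $w=\cR_0J$ with $J=f-Vw$, and let $\varphi_\tau$ be a standard mollifier.
For small $\tau$, the function $J*\varphi_\tau$ belongs to $C_c^\infty(B)$, and $\cR_0(J*\varphi_\tau)=w*\varphi_\tau$ vanishes on a ball in $O$.
Proposition~\ref{prop:source} gives $J*\varphi_\tau=0$.
Hence $J=0$, $w=0$ and $f=0$, which is absurd.
By compactness, $\omega\geq c>0$ on $K$.

Fix $y\in K$ and define
\[
 g(z)=\frac{\overline{\cG(z,y)}}{\omega(y)},\qquad
 v=\int_Og(z)\,\cG(z,\cdot)\,dz,\qquad f=(\mu_1-\mu_2)v.
\]
Then $v(y)=1$, and $\norm g_{L^2(O)}+\norm v_{H^m}\leq C$ uniformly in $y$.
Since $H^m$ is an algebra, $\norm f_{H^m}\leq CE$.
Let $w=\cR f$ and $J=f-Vw$, so that $w=\cR_0J$.
Formulas \eqref{eq:green} and \eqref{eq:covariance} show that
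\[
 w(x)=\int_O(F_1-F_2)(x,z)\,g(z)\,dz,\qquad x\in O.
\]
Together with Lemma~\ref{lem:green}, this gives $\norm w_{L^2(O)}\leq C_1\delta$ and $\norm J_{H^m}\leq C_1E$, with $C_1$ independent of $y$.
Proposition~\ref{prop:source} therefore yields
\[
 |\mu_1(y)-\mu_2(y)|=|f(y)|\leq|J(y)|+|V(y)|\,|w(y)|
 \leq CE\left(\log\left(3+\frac E\delta\right)\right)^{-(m-3/2)}.\qedhere
\]
\end{proof}

It remains to compare exponents.
In \cite[Lemma~3.1]{QXZ}, the number $\kappa$ of \eqref{eq:old-exponent} is introduced as a constant with the following property, for a fixed ball $O'\subset O$.
For each $0<\theta_0<\sigma/\kappa$ there is $C$ such that
\begin{equation}\label{eq:their-lemma}
 \norm Z_{L^2(B)}\leq CM\bigl(\log(3+M/\eps)\bigr)^{-\theta_0}
\end{equation}
whenever $\norm Z_{H^\sigma(\R^3)}\leq M$ and $\norm Z_{H^\sigma(O')}+\norm{\Lambda Z}_{H^{-\sigma}(O')}\leq\eps$.
One family of examples limits both $\kappa$ and the exponent in \eqref{eq:main}.

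\begin{proposition}\label{prop:sharp}
\textup{(i)} Every $\kappa>0$ with the above property satisfies $\kappa\geq1$.

\textup{(ii)} If $r=1$ and $q=0$, then \eqref{eq:main} fails when $m-3/2$ is replaced by a larger number.
\end{proposition}

\begin{proof}
Place the origin at an interior point of $K$.
Let $0<\ell\leq1/2$ be so small that $Q=[-2\ell,2\ell]^3$ lies in the interior of $K$ and that, for $x\in\overline O$, the function $y\mapsto|x-y|$ extends holomorphically to $P=\{y\in\C^3:\max_j|y_j|<3\ell\}$ with real part bounded below by a positive constant.
Choose $\beta\in C_c^\infty(Q)$ equal to one on $[-\ell,\ell]^3$, and an entire function $\varphi$ with $\widehat\varphi\in C_c^\infty(\{\xi_1>1\})$ and $\varphi(0)=1$.
For large $\lambda$ put
\[
 Z_\lambda(y)=\beta(y)\,e^{-\lambda y\cdot y}\,\varphi(\lambda y).
\]
Since $Z_\lambda(\cdot/\lambda)\to\varphi$ in the Schwartz space, we have
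\[
 Z_\lambda(0)=1,\qquad\norm{Z_\lambda}_{L^\infty}\leq C,\qquad\norm{Z_\lambda}_{L^2}\geq c\lambda^{-3/2},\qquad
 \norm{Z_\lambda}_{H^t}\leq C_t\lambda^{t-3/2}\quad(t\geq0).
\]
Moreover, every bounded holomorphic function $\Psi$ on $P$ satisfies
\begin{equation}\label{eq:small}
 \left|\int_QZ_\lambda\Psi\,dy\right|\leq Ce^{-\ell^2\lambda}\sup_P|\Psi|.
\end{equation}
Outside $[-\ell,\ell]^3$, this bound comes from the Gaussian.
Inside, deform the segment $-\ell\leq y_1\leq\ell$ into the other three sides of the rectangle of height $\ell$ above it.
At $y_1=t+i\tau$ we have $|e^{-\lambda y\cdot y}\varphi(\lambda y)|\leq Ce^{-\lambda(t^2-\tau^2+\tau)}$, and $t^2-\tau^2+\tau\geq\ell^2$ on those sides.

(i) The function $Z_\lambda$ vanishes in $O$.
By \eqref{eq:basic} and \eqref{eq:small} with $\Psi(y)=|x-y|^{-3-2\sigma}$, we have $|\Lambda Z_\lambda|\leq Ce^{-\ell^2\lambda}$ there.
Taking $M=C\lambda^{\sigma-3/2}$ and $\eps=Ce^{-\ell^2\lambda}$ in \eqref{eq:their-lemma} gives $1\leq C\lambda^{\sigma-\theta_0}$ for all large $\lambda$.
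Hence every $\theta_0<\sigma/\kappa$ satisfies $\theta_0\leq\sigma$, that is, $\kappa\geq1$.

(ii) Here $\cG(x,y)=G(x-y)$ for $y\in K$.
The resolvent formula for fractional powers \cite[(5.28)]{MS}, in the kernel form given in \cite[Section~2.1]{SE}, reads
\[
 G(x)=\frac{k^{2-2\sigma}}{4\pi\sigma}\frac{e^{ik|x|}}{|x|}
 +\frac{\sin(\pi\sigma)}{4\pi^2|x|}\int_0^\infty\frac{t^\sigma e^{-|x|\sqrt t}}{|t^\sigma-k^{2\sigma}e^{i\pi\sigma}|^2}\,dt.
\]
So $\Psi(y)=G(x-y)G(z-y)$ is holomorphic and bounded on $P$, uniformly in $x,z\in O$, and the same holds for $\overline{\Psi(\overline y)}$.
Take a nonnegative $\beta_1\in C_c^\infty(K)$ equal to one on $Q$, and set
\[
 \mu_2=c\beta_1,\qquad\mu_1=\mu_2+c\lambda^{3/2-m}\operatorname{Re}Z_\lambda.
\]
For a small fixed $c>0$ and all large $\lambda$, both strengths lie in $\mathcal A$.
We have $\norm{\mu_1-\mu_2}_{L^\infty}\geq c\lambda^{3/2-m}$, while \eqref{eq:covariance} and \eqref{eq:small} give $\delta\leq Ce^{-\ell^2\lambda}$.
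An estimate with exponent $\theta$ thus forces $\lambda^{3/2-m}\leq C\lambda^{-\theta}$, and so $\theta\leq m-3/2$.
\end{proof}

\section{Conclusion}

Logarithmic stability for the strength of a white noise source follows from the Kelvin transform and the maximum principle in one complex variable.
The argument is the same for every fractional order and for every position of the observation set.
It gives the exponent $m-3/2$, which depends on neither the geometry nor the medium, and which cannot be increased in the homogeneous case.

\appendix
\section{Useful lemmas}

The first lemma is the case of the two-constants theorem \cite[Section~4.3]{Ransford} used above.

\begin{lemma}\label{lem:two}
There is $a\in(0,1)$ such that every entire function $\Phi$ with $|\Phi|\leq\eps$ on $[-4,4]$ and $|\Phi|\leq N$ on $\{|s|=4\}$ satisfies $|\Phi(i\pi)|\leq\eps^aN^{1-a}$.
\end{lemma}

\begin{proof}
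Let $U$ be the bounded harmonic function in the half-disc $\{|s|<4,\ \operatorname{Im}s>0\}$ with boundary values one on the diameter and zero on the arc.
The maximum principle for the subharmonic function $\log|\Phi|$ gives $\log|\Phi|\leq U\log\eps+(1-U)\log N$.
Take $a=U(i\pi)$.
\end{proof}

The second is Riesz's identity \cite{Riesz} for the Kelvin transform $\cK w(x)=|x|^{2\sigma-3}w(x^*)$.

\begin{lemma}\label{lem:kelvin}
Let $w\in L^\infty(\R^3)$ vanish near the origin, and suppose that $p=\Lambda w$ is a bounded function.
Then $\cK w\in L^1(\R^3)$, and $\Lambda\cK w=|x|^{-3-2\sigma}p(x^*)$ as distributions in $\R^3\setminus\{0\}$.
\end{lemma}

\begin{proof}
The function $\cK w$ has compact support and is $O(|x|^{2\sigma-3})$, so it is integrable.
Let $\phi\in C_c^\infty(\R^3\setminus\{0\})$.
Then $\cK\phi$ is a test function, and $\psi(x)=|x|^{-3-2\sigma}(\Lambda\phi)(x^*)$ belongs to $L^1\cap L^\infty$.
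The multiplier $|\xi|^{-2\sigma}$ is convolution with $c|x|^{2\sigma-3}$ for a constant $c>0$, so $\phi=c|x|^{2\sigma-3}*\Lambda\phi$.
The inversion has Jacobian $|y|^{-6}$ and satisfies $|x^*-y^*|=|x-y|/(|x||y|)$.
Therefore
\[
 \cK\phi(x)=c|x|^{2\sigma-3}\int|x^*-y^*|^{2\sigma-3}(\Lambda\phi)(y^*)\,|y|^{-6}\,dy
 =c\int|x-y|^{2\sigma-3}\psi(y)\,dy,
\]
which means that $\Lambda\cK\phi=\psi$.
Two more changes of variables give
\[
 \int\cK w\,\Lambda\phi=\int w\,\psi=\int w\,\Lambda\cK\phi=\int p\,\cK\phi
 =\int|x|^{-3-2\sigma}p(x^*)\,\phi(x)\,dx.\qedhere
\]
\end{proof}

\end{document}
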